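\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
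\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{Zariski dense deformations of surface groups in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which homomorphisms from a closed orientable surface group of genus at least two to a real reductive group are limits of Zariski dense homomorphisms. The only exceptions are those that are maximal in a Hermitian factor not of tube type. Kim and Pansu proved this for classical simple groups $G$ in genus at least $2(\dim G)^2$. We remove both restrictions.
\end{abstract}

\maketitle

\section{Introduction}

This paper completes the classification of flexible surface group representations begun by Kim and Pansu \cite{KP14,KP15}. Let $\Gamma$ be the fundamental group of a closed oriented surface $\Sigma$ of genus $g\ge 2$. Let $\bG$ be a connected reductive algebraic group over $\R$, and put $G=\bG(\R)$. A representation $\rho\in\Hom(\Gamma,G)$ is \emph{flexible} if it is a limit of representations with Zariski dense image in $\bG$.

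Not every representation is flexible. Goldman \cite{Go85} and Toledo \cite{To89} found that a Fuchsian group in $\mathrm{SU}(1,1)\subset\mathrm{SU}(1,n)$ continues to preserve a complex geodesic when it is deformed. Bradlow, Garc\'ia-Prada and Gothen \cite{BGG03} extended this rigidity to $\mathrm{U}(p,q)$. Burger, Iozzi and Wienhard \cite{BIW10} proved the general statement: a representation with maximal Toledo invariant stabilises a subdomain of tube type. This is a constraint precisely for the Hermitian Lie algebras that are not of tube type, namely
\begin{equation}\label{eq:list}
\mathfrak{su}(p,q)\ \ (0<p<q),\qquad \mathfrak{so}^*(4n+2)\ \ (n\ge1),\qquad \mathfrak e_{6(-14)}.
\end{equation}

Kim and Pansu studied the converse under the assumption $g\ge 2(\dim G)^2$. In \cite{KP14} they characterised flexibility by a convexity condition on the centre of a centraliser. In \cite{KP15} they analysed this condition for each classical simple group and found no further obstruction. Their work leaves open the case of smaller genus and the classification for exceptional groups. We settle both.

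\begin{theo}\label{thm:main}
Let $g\ge2$, and let $\bG$ be a connected reductive group over $\R$. For $\rho\in\Hom(\Gamma,G)$ the following are equivalent.
\begin{enumerate}
\item $\rho$ is not flexible.
\item The adjoint group of $\bG$ has a simple factor $\bG_i$ with Lie algebra in the list \eqref{eq:list} such that the induced representation $\Gamma\to\bG_i(\R)$ is maximal.
\end{enumerate}
\end{theo}

Here maximal means that the absolute value of the Toledo invariant attains the Milnor--Wood bound. We make no assumption on the Zariski closure of $\rho(\Gamma)$. The implication (2)$\Rightarrow$(1) is the theorem of \cite{BIW10}; our result is the converse.

\begin{coro}\label{cor:main}
Let $g\ge2$, and let $\bG\neq1$ be semisimple.
\begin{enumerate}
\item The space $\Hom(\Gamma,G)$ has local dimension $(2g-1)\dim G$ at every $\rho$ that does not satisfy condition {\rm(2)} of Theorem~\ref{thm:main}.
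\item If $\bG$ is simply connected, then faithful representations are dense in $\Hom(\Gamma,G)$.
\item Suppose that $\bG$ is adjoint with Lie algebra in \eqref{eq:list}, and let $\mathbf L(\R)$ be the stabiliser of a maximal subdomain of tube type. Then every maximal representation is a limit of representations whose Zariski closure is conjugate to $\mathbf L$.
\end{enumerate}
\end{coro}

\begin{rema}
The bound of Kim and Pansu is $g\ge128$ for $\mathrm{SU}(1,2)$ and $g\ge123008$ in type $E_8$. The bound $g\ge2$ is optimal, since a torus has abelian fundamental group. Density of faithful representations was proved for $\mathrm{PSL}_2(\R)$ and $\mathrm{PSL}_2(\C)$ by DeBlois and Kent \cite{DK06}.
\end{rema}

The classification step shares its use of dimension counts and $\fsl_2$-triples with the method by which Liu, Vilonen and Xue \cite{LVX25} find the graded Lie algebras that afford cuspidal character sheaves. They reduce their problem to a $\theta$-stable Levi subalgebra and a nilpotent element, subject to an equality between the dimensions of two graded pieces. They then recover the grading from a normal $\fsl_2$-triple. We show that a non-flexible representation produces data of this kind for the $\Z/2\Z$-grading given by a Cartan involution, and that the triple again determines the grading. In our setting no case analysis is needed.

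The restriction on the genus is removed by a separate result on real Lie algebras. We prove that regular points are dense in every fibre of the map $[a_1,b_1]+[a_2,b_2]$, by viewing this map as the real part of a single complex commutator.

Section~\ref{sec:overview} describes the strategy. In \S\ref{sec:recoll} we collect the results that we quote and prove a dimension estimate. The four statements behind Theorem~\ref{thm:main} are given in \S\ref{sec:results} and proved in \S\S\ref{sec:regular}--\ref{sec:unbalanced}. We deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in \S\ref{sec:final}.

\section{Overview}\label{sec:overview}

Until \S\ref{sec:final} the group $\bG$ is semisimple and adjoint.

\subsection{Representation varieties}\label{ssec:rep}
Let $\fg_\R$ be the Lie algebra of $G$, let $\fg$ be its complexification, and let $B$ be the Killing form. A bar denotes conjugation with respect to $\fg_\R$. Fix a maximal compact subgroup $K\subset G$, with Lie algebra $\fk$ and complexification $G_0$. The Cartan involution $\theta$ defines a grading
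\[
\fg=\fg_0\oplus\fg_1,\qquad \fg_0=\fk\otimes\C .
\]
For any $\theta$-stable subspace of $\fg$, the subscripts $0$ and $1$ denote its graded pieces.

A representation $\rho$ makes $\fg_\R$ a $\Gamma$-module. Put $\fz=H^0(\Gamma,\fg_\R)$. Poincar\'e duality gives $H^2(\Gamma,\fg_\R)\cong\fz^*$. By \cite{Go84}, the Zariski tangent space to $\Hom(\Gamma,G)$ at $\rho$ is $Z^1(\Gamma,\fg_\R)$, and
\begin{equation}\label{eq:Z1}
\dim Z^1(\Gamma,\fg_\R)=(2g-1)\dim G+\dim\fz .
\end{equation}
We call $\rho$ \emph{regular} if $\fz=0$. Equivalently, the map $G^{2g}\to G$ given by the surface relation is a submersion at $\rho$. We call $\rho$ \emph{reductive} if the Zariski closure of its image is reductive.

The cup product defines a quadratic map $\mu:H^1(\Gamma,\fg_\R)\to\fz^*$. In terms of closed $1$-forms,
\[
\mu(u)(\eta)=q_\eta(u):=\int_\Sigma B([\eta,u]\wedge u),\qquad \eta\in\fz .
\]
Let $\rho$ be reductive, and let $\fc$ be the centre of $\fz$. We call $\rho$ \emph{unbalanced} if $q_\eta$ is negative semidefinite for some non-zero $\eta\in\fc$, and \emph{balanced} otherwise. This is a reformulation of the condition introduced in \cite{KP14}.

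\subsection{Overall strategy}
The closure of every conjugacy class in $\Hom(\Gamma,G)$ contains a reductive representation \cite{Ri88}. It is therefore enough to understand a whole neighbourhood of each reductive representation. We prove the following.
\begin{enumerate}
\item Regular representations are flexible.
\item Regular representations are dense near a balanced representation.
\item If $\fg_\R$ is simple and $\rho$ is unbalanced, then $\fg_\R$ is in \eqref{eq:list} and $\rho$ is maximal.
\end{enumerate}
This division of the problem is due to Kim and Pansu. Statement (1) follows from known results over $\C$. The work lies in proving (2) for all $g\ge2$ and (3) for all types.

\subsection{General method for classifying unbalanced representations}\label{ssec:method}
Let $0\ne\xi\in i\fk$. Write $\fg^\lambda$ for the eigenspace of $\ad\xi$ with eigenvalue $\lambda\in\R$, and set
\[
\fl=\fg^0,\qquad \fu=\bigoplus_{\lambda>0}\fg^\lambda,\qquad \bar\fu=\bigoplus_{\lambda<0}\fg^\lambda .
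\]
Thus $\fl$ is a $\theta$-stable Levi subalgebra and $\fu\neq0$. Let $L_0$ be the centraliser of $\xi$ in $G_0$. It is a reductive group with Lie algebra $\fl_0$, and it preserves
\begin{equation}\label{eq:Omega}
\Omega=\{x\in\fl_1\mid \ad x:\fu_0\to\fu_1\text{ is bijective}\}.
\end{equation}

An unbalanced representation yields an element $\xi$ for which $\dim\fu_0=\dim\fu_1$ and $\Omega$ contains a nilpotent element $e$. We take the orbit of $e$ as small as possible and complete $e$ to a normal $\fsl_2$-triple $(e,h,f)$, so that $h\in\fl_0$ and $f\in\fl_1$. The graded $\fsl_2$-submodules of $\fu$, which play the role of the segments of \cite[\S3.3]{LVX25}, then turn out to have dimension two. Shifting the grading $\bar\fu\oplus\fl\oplus\fu$ by $h$ recovers $\theta$ and exhibits a Hermitian structure; compare \cite[\S2.3 and \S6.2]{LVX25}.

\section{Recollections on representation varieties and dimension estimates}\label{sec:recoll}

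\subsection{The complex representation variety}
The obstruction to lifting a representation to the universal cover of $\bG(\C)$ splits $\Hom(\Gamma,\bG(\C))$ into open and closed subvarieties $X_c$, indexed by $c\in\pi_1(\bG(\C))$. By a theorem of Li \cite{Li93}, each $X_c$ is irreducible when $g\ge2$.

\begin{lemm}\label{lem:regular}
Let $\rho\in\Hom(\Gamma,G)\cap X_c$ be regular.
\begin{enumerate}
\item A proper closed subvariety of $X_c$ meets the manifold of regular real points of $X_c$ in a nowhere dense set.
\item $\rho$ is flexible.
\end{enumerate}
\end{lemm}

\begin{proof}
At a regular real point, $X_c$ is smooth and its real locus is a totally real submanifold of maximal dimension. A polynomial vanishing on an open piece of this submanifold vanishes on an open subset of $X_c$, and hence on $X_c$. This proves (1).

The variety $X_c$ contains a Zariski dense representation. To see this, choose $a_1,b_1$ generating a dense subgroup of the universal cover \cite{Ku51}. Every element of a connected complex semisimple group is a commutator \cite{Re64}, so we can solve $[a_1,b_1][a_2,b_2]=c$. Send the remaining generators to $1$.

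Hence, for each non-trivial irreducible $\bG(\C)$-module, the points of $X_c$ that preserve a line in it form a proper closed subvariety. By Chevalley's theorem, every proper algebraic subgroup preserves a line in one of these countably many modules. Now (2) follows from (1) and Baire's theorem.
\end{proof}

\subsection{Higgs bundles}\label{ssec:higgs}
Fix a complex structure on $\Sigma$, with canonical bundle $\omega$. A reductive representation admits an equivariant harmonic map to $G/K$ \cite{Do87,Co88}. The flat connection then decomposes as
\[
D=\nabla+\varphi+\bar\varphi .
\]
Here $\nabla$ is a $K$-connection, which defines a holomorphic $G_0$-bundle $E$, and $\varphi\in H^0(E(\fg_1)\otimes\omega)$. We use the following facts from \cite{Hi87} and \cite[\S\S1--2]{Si92}.
\begin{itemize}
\item[(H1)] The Higgs bundle $(E(\fg),\ad\varphi)$ is polystable of degree zero. In particular, a subsheaf killed by $\ad\varphi$ has degree at most zero.
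\item[(H2)] A $D$-parallel section of $E(\fg)$ is $\nabla$-parallel and commutes with $\varphi$ and $\bar\varphi$.
\item[(H3)] The Laplacians of $D$ and of $D''=\bar\partial+\ad\varphi$ on $E(\fg)$-valued forms are proportional.
\end{itemize}
We choose $K$ to be the stabiliser of the value of the harmonic map at the base point. By (H2), $\fz$ is then $\theta$-stable. So $\fz=\fc\oplus\fz'$, where $\fz'=[\fz,\fz]$ is semisimple. Both summands are $\theta$-stable, $B$ is non-degenerate on each, and $\fc$ acts semisimply on $\fg$.

\subsection{Quadratic singularities}
The next theorem is due to Goldman and Millson \cite{GM88} and, for arbitrary reductive representations, to Simpson \cite[\S2]{Si92}. See also \cite{Go85}.

\begin{theo}\label{thm:GM}
Let $\rho$ be reductive. The germ of the real analytic space $\Hom(\Gamma,G)$ at $\rho$ is isomorphic to the germ at $0$ of the subspace of $Z^1(\Gamma,\fg_\R)$ defined by the equation $\mu([u])=0$.
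\end{theo}

Both spaces carry the possibly non-reduced structure given by their equations. The isomorphism therefore preserves the dimensions of Zariski tangent spaces at nearby points.

\subsection{Hermitian Lie algebras}\label{ssec:herm}
We refer to \cite{KW65,BIW10,BGR17} for the following facts. A non-compact simple Lie algebra $\fg_\R$ is Hermitian if $\fg_0$ has a non-zero centre. The centre is then spanned by an element $z$ acting on $\fg_1$ with eigenvalues $\pm1$. We denote the eigenspaces by $\fp^\pm$.

The identity component of $G_0$ has an open orbit in $\fp^+$. A normal triple $(e,h,f)$ with $e$ in this orbit corresponds to the diagonal of a maximal polydisc. The algebra $\fg_\R$ is of tube type if and only if $h=2z$. Otherwise it belongs to \eqref{eq:list}, and the adjoint group $G$ is connected. In that case the stabilisers of the maximal subdomains of tube type are conjugate to $\mathbf L(\R)$, where $\mathbf L$ is the centraliser of a circle in $K$. The Lie algebra of $\mathbf L(\R)$ is, respectively,
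\begin{equation}\label{eq:L}
\fs(\fu(p,p)\oplus\fu(q-p)),\qquad \mathfrak{so}^*(4n)\oplus\mathfrak{so}(2),\qquad \mathfrak{so}(2,8)\oplus\mathfrak{so}(2).
\end{equation}

For connected $G$, the Toledo invariant is a fixed non-zero multiple of $\deg E(\fp^+)$. The Milnor--Wood inequality reads
\begin{equation}\label{eq:MW}
|\deg E(\fp^+)|\le(g-1)\tr(\ad h|_{\fp^+}).
\end{equation}
The right-hand side is the value for a Fuchsian group acting on the diagonal disc. A representation is maximal when equality holds. This condition is open and closed in $\Hom(\Gamma,G)$. By \cite[Theorem 5]{BIW10}, a maximal representation is faithful and stabilises a maximal subdomain of tube type.

\subsection{Dimension estimates}\label{ssec:dim}
Let $\rho$ be reductive, and let $\eta=i\xi$ be a non-zero element of $\fz\cap\fk$. We use the notation of \S\ref{ssec:method}. By (H2), the bundle $E$ reduces to $L_0$ and $\varphi$ takes values in $\fl_1$. For $\lambda\in\R$, consider the complex in degrees $0$ and $1$
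\[
C^\lambda:\quad E(\fg^\lambda_0)\xrightarrow{\ \ad\varphi\ }E(\fg^\lambda_1)\otimes\omega .
\]
The following estimate is a version of the one used in \cite[\S4]{BGG03} to find minima of the Hitchin function.

\begin{lemm}\label{lem:dim}
If $\bH^1(C^\lambda)=0$, then the differential of $C^\lambda$ is an isomorphism of vector bundles.
\end{lemm}

\begin{proof}
Let $N$ be the kernel of the differential. Let $T$ be the torsion subsheaf of the cokernel, and let $Q$ be the cokernel modulo $T$. The Killing form identifies $Q^*\otimes\omega$ with the kernel of $\ad\varphi$ on $E(\fg_1^{-\lambda})$. Thus (H1) gives $\deg N\le0$ and $\deg Q\ge(2g-2)\rk Q$. By Riemann--Roch,
\[
\chi(C^\lambda)=\chi(N)-\chi(Q)-\chi(T)\le-(g-1)(\rk N+\rk Q)-\operatorname{length}T .
\]
If $\bH^1(C^\lambda)=0$, then $\chi(C^\lambda)\ge0$, and so $N=Q=T=0$.
\end{proof}

\begin{lemm}\label{lem:sign}
If $q_\eta$ is negative semidefinite, then
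\[
\ad\varphi:E(\fu_0)\longrightarrow E(\fu_1)\otimes\omega
\]
is an isomorphism. In particular, $\dim\fu_0=\dim\fu_1$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:dim}, it suffices to show that $\bH^1(C^\lambda)=0$ for $\lambda>0$. The Dolbeault resolution of $C^\lambda$ is an orthogonal direct summand of the $D''$-complex of $E(\fg)$. So a class in $\bH^1(C^\lambda)$ has a harmonic representative $v=a+\psi$, with
\[
a\in A^{0,1}(E(\fg_0^\lambda)),\qquad \psi\in A^{1,0}(E(\fg_1^\lambda)).
\]
By (H3) we have $Dv=0$. Hence $u=v+\bar v$ is a real closed form.

We have $[\xi,v]=\lambda v$ and $[\xi,\bar v]=-\lambda\bar v$, and $B(v\wedge v)=0$. The form $B(x,\bar x)$ is negative definite on $\fg_0$ and positive definite on $\fg_1$. Since $a$ and $\psi$ have opposite types, they contribute with the same sign, and
\[
q_\eta(u)=2\lambda\, i\int_\Sigma B(v\wedge\bar v)=2\lambda\|v\|^2 .
\]
As $q_\eta(u)\le0$, we get $v=0$.
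\end{proof}

\section{Main results}\label{sec:results}

\subsection{Balanced representations}
A \emph{regular point} of a smooth map is a point at which its differential is surjective.

\begin{theo}\label{thm:comm}
Let $\fs$ be a real semisimple Lie algebra, and let $g\ge2$. In every fibre of the map
\[
F:\fs^{2g}\to\fs,\qquad F(a_1,b_1,\dots,a_g,b_g)=\sum_{i=1}^g[a_i,b_i],
\]
the regular points of $F$ are dense for the Euclidean topology.
\end{theo}

\begin{theo}\label{thm:balanced}
A balanced reductive representation has a neighbourhood in $\Hom(\Gamma,G)$ in which regular representations are dense.
\end{theo}

Both theorems are proved in \S\ref{sec:regular}.

\subsection{Unbalanced representations}
Recall the set $\Omega$ from \eqref{eq:Omega}.

\begin{theo}\label{thm:graded}
Let $\fg_\R$ be simple, and let $0\neq\xi\in i\fk$. Suppose that $\Omega$ contains a nilpotent element. Then $\fg_\R$ is Hermitian and not of tube type. Moreover, for a suitable labelling of $\fp^\pm$ and with $\fl^\pm=\fl\cap\fp^\pm$, the following hold.
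\begin{enumerate}
\item We have $\fp^+=\fu_1\oplus\fl^+$ and $\fl_1=\fl^+\oplus\fl^-$.
\item There is a normal triple $(e,h,f)$, with $e$ in the open orbit of $\fp^+$, such that $h$ acts by $1$ on $\fu_1$ and by $2$ on $\fl^+$.
\item If $x\in\Omega$ has component $x^+$ in $\fl^+$, then $(\ad x^+)^2:\fl^-\to\fl^+$ is bijective.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:unbalanced}
Let $\fg_\R$ be simple, and let $\rho$ be an unbalanced reductive representation. Then $\fg_\R$ belongs to \eqref{eq:list} and $\rho$ is maximal.
\end{theo}

Theorem~\ref{thm:graded} is proved in \S\ref{sec:graded}, and Theorem~\ref{thm:unbalanced} in \S\ref{sec:unbalanced}.

\section{Regular points of quadratic maps: proofs of Theorem~\ref{thm:comm} and Theorem~\ref{thm:balanced}}\label{sec:regular}

\subsection{Fibres of the complex commutator map}

\begin{lemm}\label{lem:codim}
Let $\fs$ be a complex simple Lie algebra, and let $\mathcal O$ be a non-zero adjoint orbit. Let $y=y_s+y_n$ be the Jordan decomposition of an element whose semisimple part is not regular. Write $\fw$ for the centraliser of $y$, write $\fm$ for the centraliser of $y_s$, and let $\fa$ be the centre of $\fm$. Then $\mathcal O\cap\fw^\perp$ has codimension greater than $\dim\fa$ in $\mathcal O$.
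\end{lemm}

\begin{proof}
Put $k=\dim\fa$ and $\fm'=[\fm,\fm]\neq0$. The algebra $\fw$ contains $\fa$ and has non-zero intersection with each simple ideal of $\fm'$. The orbit $\mathcal O$ is a connected symplectic manifold on which $\fs$ acts faithfully. The set $Z=\mathcal O\cap\fa^\perp$ is the zero fibre of the moment map of the torus with Lie algebra $\fa$.

Only finitely many subalgebras $\fa_1\subset\fa$ occur as stabilisers of points of $\mathcal O$. Let $\dim\fa_1=j$. The fixed locus of $\fa_1$ is a symplectic submanifold. At each of its points, the non-zero weights of $\fa_1$ on the tangent space of $\mathcal O$ span $\fa_1^*$ and occur in opposite pairs. So the fixed locus has codimension at least $2j$. On its open part where the stabiliser equals $\fa_1$, the moment map has constant rank $k-j$. The points of $Z$ with stabiliser $\fa_1$ therefore have codimension at least $k+j$ in $\mathcal O$.

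It remains to consider the locus $Z^\circ\subset Z$ where $j=0$. It is smooth of codimension $k$, and $T_xZ^\circ$ is the symplectic orthogonal of $[\fa,x]$. Suppose that a component $Z_1$ of $Z^\circ$ lies in $\fw^\perp$. It is stable under the connected group with Lie algebra $\fm$, and the conjugates of $\fw$ under this group span $\fm$. Hence the moment map of $\fm$ vanishes on $Z_1$.

For $x\in Z_1$ it follows that $[\fm,x]$ is symplectically orthogonal to $T_xZ_1$. Thus $[\fm,x]=[\fa,x]$. The stabiliser of $x$ in $\fm$ then maps onto $\fm/\fa$, so it contains $\fm'$. In other words, $\fm'$ fixes $Z_1$ pointwise.

Let $N$ be the sum of the non-trivial irreducible $\fm'$-submodules of $T_x\mathcal O$. It is symplectically orthogonal to the $\fm'$-invariants, which contain $[\fa,x]$. Hence $N\subset T_xZ_1$. Since $\fm'$ acts trivially on $T_xZ_1$, we have $N=0$. A connected reductive group that acts trivially on the tangent space at a fixed point of $\mathcal O$ acts trivially on $\mathcal O$. This contradicts $\fm'\neq0$.
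\end{proof}

\begin{prop}\label{prop:complex}
Let $\fs$ be a complex semisimple Lie algebra, and let $c\in\fs$. The pairs $(a,b)$ with $a$ regular semisimple are dense in
\[
Y=\{(a,b)\in\fs^2\mid[a,b]=c\}.
\]
\end{prop}

For $c=0$ this is Richardson's theorem \cite{Ri79}. For matrices $c$ of rank one, compare \cite{GG06}.

\begin{proof}
We may assume that $\fs$ is simple and, by Richardson's theorem, that $c\ne0$. Let $S$ be the adjoint group and put $n=\dim\fs$. Every irreducible component of $Y$ has dimension at least $n$.

In the notation of Lemma~\ref{lem:codim}, let $\fa^\circ\subset\fa$ be the set of elements with centraliser $\fm$. The elements of $\fs$ that are not regular semisimple fall into finitely many Jordan classes $J=\Ad(S)(\fa^\circ+y_n)$. Let $a=\Ad(s)(t+y_n)$ with $s\in S$ and $t\in\fa^\circ$. The equation $[a,b]=c$ has a solution exactly when $\Ad(s)^{-1}c\in\fw^\perp$. In that case the solutions form an affine space of dimension $\dim\fw$.

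By Lemma~\ref{lem:codim}, the pairs $(s,t)$ satisfying this condition form a variety of dimension less than $(n-\dim\fa)+\dim\fa=n$. On this variety, the fibres of $(s,t)\mapsto a$ have dimension at least $\dim\fw$. So the part of $Y$ lying over $J$ has dimension less than $n$, and is nowhere dense in $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comm}}
The image of $dF$ is the orthogonal complement of the common centraliser of the $a_i$ and $b_i$. We make this centraliser vanish by small changes of $a_1,b_1,a_2,b_2$ that preserve $F$.

In $\fs\otimes\C$ we have
\[
[a_1,b_1]+[a_2,b_2]=\operatorname{Re}\,[a_1+ia_2,\ b_1-ib_2].
\]
By Proposition~\ref{prop:complex}, a small change preserving the complex commutator makes $a_1+ia_2$ regular semisimple. Then $a_1+ta_2$ is regular semisimple for all but finitely many real $t$. The substitution
\[
(a_1,b_1,a_2,b_2)\mapsto(a_1+ta_2,\ b_1,\ a_2,\ b_2-tb_1)
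\]
preserves $F$. Taking $t$ small, we may assume that $a_1$ is regular semisimple.

Let $\ft$ be the centraliser of $a_1$. Write $\ft^\perp=\bigoplus_j\fr_j$, where $\fr_j\otimes\C$ is the sum of the root spaces for a set of roots $\{\pm\alpha,\pm\bar\alpha\}$. The $\fr_j$ are $\ft$-stable and mutually orthogonal.

For each $j$ such that $a_2$ and $b_2$ both have zero component in $\fr_j$, add a small non-zero vector $r_j\in\fr_j$ to $a_2$. We have $B(\ft,[r_j,b_2])=B([\ft,r_j],b_2)=0$. The change in $F$ therefore lies in $\ft^\perp=[a_1,\fs]$, and a small change of $b_1$ cancels it.

An element that centralises the resulting tuple lies in $\ft$ and kills a non-zero vector in every $\fr_j$. Being real, it is annihilated by all roots, so it is zero.\qed

\subsection{Moment maps of real tori}
The convexity argument below is essentially that of \cite{KP14}.

\begin{lemm}\label{lem:torus}
Let an abelian real Lie algebra $\fc$ act semisimply on a real symplectic vector space $(V,\varpi)$, preserving $\varpi$. Define $Q:V\to\fc^*$ by $Q(v)(\eta)=Q_\eta(v)=\varpi(\eta v,v)$.
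\begin{enumerate}
\item If $Q_\eta$ is semidefinite, then all eigenvalues of $\eta$ on $V$ lie in $i\R$.
\item If no $Q_\eta$ with $\eta\ne0$ is negative semidefinite, then the regular points of $Q$ are dense in $Q^{-1}(0)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Decompose $V\otimes\C$ into weight spaces. This writes $V$ as the orthogonal sum of $V^\fc$ and of blocks $V_j$, each attached to a non-zero weight $\chi$. In suitable coordinates the blocks are as follows.
\[
\begin{array}{l|c|c|c|l}
\chi&V_j&t_j&I_j&Q_\eta|_{V_j}\\ \hline
\text{imaginary}&\C&|x|^2&\R_{\ge0}&\pm i\chi(\eta)\,t_j\\
\text{real}&\R^2&xy&\R&\chi(\eta)\,t_j\\
\text{neither}&\C^2&xy&\C&\operatorname{Re}(\chi(\eta)\,t_j)
\end{array}
\]
Here $I_j$ is the image of the function $t_j$ on $V_j$. In the last two rows, $Q_\eta$ is indefinite unless $\chi(\eta)=0$. This gives (1).

We have $Q=\Lambda\circ t$, where $t=(t_j)$ maps $V$ onto the convex cone $I=\prod_jI_j$ and $\Lambda$ is linear. Under the hypothesis of (2), the cone $\Lambda(I)$ lies in no closed half-space. Hence $\Lambda(I)=\fc^*$. Take an interior point $t'$ of $I$ and a point $t''\in I$ with $\Lambda t''=-\Lambda t'$. Then $t^\circ=t'+t''$ is an interior point of $I$ with $\Lambda t^\circ=0$.

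Let $Q(v)=0$. For small $\epsilon>0$, the table shows that there is a vector $v'$ close to $v$ with $t(v')=t(v)+\epsilon t^\circ$ and with non-zero component in every $V_j$. Then $Q(v')=0$. Moreover, $dt$ is surjective at $v'$, and hence so is $dQ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:balanced}}\label{ssec:balanced}
Let $V=H^1(\Gamma,(\fz')^\perp)$, with the symplectic form $\int_\Sigma B(u\wedge v)$. A symplectic basis of $H^1(\Sigma,\R)$ gives a decomposition
\[
H^1(\Gamma,\fg_\R)=(\fz')^{2g}\oplus V,
\]
which is orthogonal and $\fz$-stable. Identify $\fz^*$ with $\fz'\oplus\fc^*$ using $B$. Then
\[
\mu(x,v)=\bigl(2F(x)+\mu'(v),\ Q(v)\bigr).
\]
Here $F$ is the map of Theorem~\ref{thm:comm} for $\fs=\fz'$, the map $\mu'$ is quadratic, and $Q$ is the map of Lemma~\ref{lem:torus}.

Let $\mu(x,v)=0$. By Theorem~\ref{thm:comm}, we can move $x$ slightly within its fibre so that it becomes a regular point of $F$. Since $\rho$ is balanced, Lemma~\ref{lem:torus} gives regular points $v'\in Q^{-1}(0)$ arbitrarily close to $v$. As $F$ is a submersion at $x$, there are regular points $x'$ close to $x$ with $2F(x')=-\mu'(v')$. The differential of $\mu$ at $(x',v')$ is block triangular with surjective diagonal blocks. Hence the regular points of $\mu$ are dense in $\mu^{-1}(0)$.

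Over such a point, the cone of Theorem~\ref{thm:GM} has a Zariski tangent space of dimension $\dim Z^1(\Gamma,\fg_\R)-\dim\fz=(2g-1)\dim G$. By \eqref{eq:Z1}, the corresponding representations are regular.\qed

\section{Classification of the gradings: proof of Theorem~\ref{thm:graded}}\label{sec:graded}

Put $\tau(x)=\theta(\bar x)$. This is the conjugation of a compact real form, so $-B(x,\tau y)$ is a positive definite Hermitian form on $\fg$. We have $\tau\fg^\lambda_i=\fg^{-\lambda}_i$.

\subsection{The choice of a triple}
Among the nilpotent elements of $\Omega$, choose $e$ with $L_0$-orbit of minimal dimension. Since $\fu\ne0$, we have $e\ne0$. By \cite{KR71}, $e$ belongs to a normal triple $(e,h,f)$ in $\fl$. After conjugating by $L_0$, we may assume that $\tau e=-f$ and $\tau h=-h$ \cite{Se87}. In this section, weights are eigenvalues of $\ad h$.

\begin{lemm}\label{lem:top}
If $y\in\fl_0$ has positive weight and $[e,y]=0$, then $y=0$.
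\end{lemm}

\begin{proof}
The boundary of the orbit $L_0\cdot e$ consists of nilpotent orbits of smaller dimension. So this orbit is closed in $\Omega$. The variety $\Omega$ is affine, being the non-vanishing locus of a determinant. By Matsushima's criterion \cite{Ma60}, the stabiliser of $e$ in $L_0$ is reductive.

The Lie algebra of this stabiliser has only non-negative weights. Its part of positive weight is an ideal consisting of nilpotent elements, and is therefore zero.
\end{proof}

The condition in Lemma~\ref{lem:top} also appears in the definition of the magical triples of \cite{BCGGO24}.

\subsection{The submodules of $\fu$}
Each $\fg^\lambda$ is a direct sum of $\theta$-stable irreducible $\fsl_2$-submodules. We call these submodules \emph{strings}. The weight spaces of a string lie alternately in $\fg_0$ and $\fg_1$.

\begin{lemm}\label{lem:odd}
A string in $\fu$ has its highest weight vector in $\fu_1$ and its lowest weight vector in $\fu_0$. All weights of $\fu$ and $\bar\fu$ are odd, and
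\[
[\fu,\fu]=[\bar\fu,\bar\fu]=0,\qquad[\fu,\bar\fu]=\fl .
\]
\end{lemm}

\begin{proof}
The map $\ad e:\fu_0\to\fu_1$ is injective, so no highest weight vector lies in $\fu_0$. It is surjective, so no lowest weight vector lies in $\fu_1$. Hence every string in $\fu$ has even dimension and odd weights. By duality, $\bar\fu$ also has odd weights.

Any bracket of two vectors of $\fu\oplus\bar\fu$ has even weights, so its components in $\fu$ and $\bar\fu$ vanish. Thus $\fu$ and $\bar\fu$ are abelian, and $[\fu,\bar\fu]\subset\fl$. The space $\bar\fu\oplus[\fu,\bar\fu]\oplus\fu$ is then a non-zero ideal of $\fg$ defined over $\R$. Since $\fg_\R$ is simple, it equals $\fg$.
\end{proof}

\begin{prop}\label{prop:two}
Every string in $\fu$ has dimension two.
\end{prop}

\begin{proof}
Let $S\subset\fg^\lambda$ be a string with $\lambda>0$. Suppose that its highest weight $n$, which is odd, is at least $3$. The space $S'=\tau S\subset\fg^{-\lambda}$ is also a string, and $B$ pairs it perfectly with $S$. Fix an isomorphism of $\fsl_2$-modules $S\to S'$, written $a\mapsto a'$. The form $\varpi(a,b)=B(a,b')$ on $S$ is invariant and non-degenerate. It is alternating because $n$ is odd.

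Let $y$ be a highest weight vector of $S$. By Lemma~\ref{lem:odd}, we have $y\in\fg_1$. We also have $y'\in\fg_0$, since $\tau$ sends lowest weight vectors to highest weight vectors. Consider the map of $\fsl_2$-modules
\[
\textstyle\bigwedge^2S\to\fl,\qquad a\wedge b\mapsto[a,b']-[b,a'] .
\]
The irreducible summands of $\bigwedge^2S$ have highest weights $2n-2k$, for $k=1,3,\dots,n$. The highest weight vector for a given $k$ is a combination of the vectors $(\ad f)^jy\wedge(\ad f)^{k-j}y$. Its image has degree $1+k$ modulo $2$, so it lies in $\fl_0$. By Lemma~\ref{lem:top}, the image vanishes unless $k=n$. Hence there is an element $s\in\fl$ with
\begin{equation}\label{eq:s}
[a,b']-[b,a']=\varpi(a,b)\,s\qquad(a,b\in S).
\end{equation}

Since $[S,S]=0$, the expression $[[a,b'],c]$ is symmetric in $a,c\in S$. Its antisymmetrisation in $a,b,c$ is therefore zero. By \eqref{eq:s}, this says that
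\[
\varpi(a,b)[s,c]+\varpi(b,c)[s,a]+\varpi(c,a)[s,b]=0 .
\]
Because $\dim S\ge4$, for each $c$ we can choose $a,b$ orthogonal to $c$ with $\varpi(a,b)=1$. We conclude that $[s,S]=0$.

Let $(y_j)$ be an orthonormal basis of $S$, and put $s_0=\sum_j[y_j,\tau y_j]$. The tensor $\sum_jy_j\otimes\tau y_j$ is $\fsl_2$-invariant. Under $S\otimes S'\cong S\otimes S$ it therefore lies in $\bigwedge^2S$. Thus $s_0\in\C s$, and
\[
B(s_0,s_0)=\sum_jB([s_0,y_j],\tau y_j)=0 .
\]
Since $\tau s_0=-s_0$, positivity gives $s_0=0$. But
\[
B(\xi,s_0)=\sum_jB([\xi,y_j],\tau y_j)=-\lambda\dim S\ne0,
\]
a contradiction.
\end{proof}

\subsection{Recovering the involution}
By Lemma~\ref{lem:odd}, the decomposition $\fg=\bar\fu\oplus\fl\oplus\fu$ is a $\Z$-grading in degrees $-1,0,1$. Let $\delta\in\fg$ be its grading element. The grading is $\theta$-stable, so $\delta\in\fg_0$. Set
\[
z=\tfrac12(\delta+h)\in\fg_0 .
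\]
Lemma~\ref{lem:odd}, Proposition~\ref{prop:two} and duality give the following eigenvalues.
\[
\begin{array}{c|rrrr}
&\fu_1&\fu_0&\bar\fu_0&\bar\fu_1\\ \hline
\delta&1&1&-1&-1\\
h&1&-1&1&-1\\
z&1&0&0&-1
\end{array}
\]
From $\fl=[\fu,\bar\fu]$ we obtain
\[
\fl_0=[\fu_0,\bar\fu_0]+[\fu_1,\bar\fu_1],\qquad \fl_1=[\fu_1,\bar\fu_0]+[\fu_0,\bar\fu_1].
\]
So $z$ centralises $\fg_0$ and has eigenvalues $\pm1$ on $\fg_1$. Therefore $\fg_\R$ is Hermitian. Defining $\fp^\pm$ by this element $z$, we obtain (1).

On $\fl$ we have $\ad h=2\ad z$. Thus $\fl^-,\fl_0,\fl^+$ are the weight spaces of $\fl$ for the weights $-2,0,2$. In particular $e\in\fl^+$ and $[e,\fl_0]=\fl^+$. Since also $[e,\fu_0]=\fu_1$, we get $[e,\fg_0]=\fp^+$. So $e$ lies in the open orbit of $\fp^+$, which proves (2). As $2z-h=\delta\neq0$, the algebra $\fg_\R$ is not of tube type.

Finally, let $x=x^++x^-\in\Omega$, with $x^\pm\in\fl^\pm$. The eigenvalues of $z$ on $\fu$ show that $[x^-,\fu_0]=0$ and $[x^+,\fu_1]=0$. Hence $\ad x^+$ maps $\fu_0$ bijectively onto $\fu_1$ and kills $\fu_1$. Complete the nilpotent element $x^+$ to a normal triple $(x^+,h',f')$ in $\fl$. Then $h'$ acts by $1$ on $\fu_1$ and by $-1$ on $\fu_0$. So $h'-h$ centralises $\fu$, and by duality also $\bar\fu$. These spaces generate $\fg$, whence $h'=h$. The representation theory of $\fsl_2$ now gives (3).\qed

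\section{Unbalanced representations: proof of Theorem~\ref{thm:unbalanced}}\label{sec:unbalanced}

Let $0\neq\eta\in\fc$ be such that $q_\eta$ is negative semidefinite.

\subsection{The element $\eta$ lies in $\fk$}
Each eigenspace of $\ad\eta$ on $\fg$ is a $\Gamma$-module. Its first cohomology is non-zero, because $\Sigma$ has negative Euler characteristic. So every non-zero eigenvalue of $\ad\eta$ is an eigenvalue of $\eta$ on the space $V$ of \S\ref{ssec:balanced}. By Lemma~\ref{lem:torus}(1), all these eigenvalues are imaginary.

Since $\fc$ is $\theta$-stable and abelian, the components of $\eta$ in $\fg_0$ and $\fg_1$ commute. The first has imaginary eigenvalues, and the second is semisimple with real eigenvalues. Hence the second is zero, and $\eta\in\fk$.

Write $\eta=i\xi$. By Lemma~\ref{lem:sign},
\begin{equation}\label{eq:iso}
\ad\varphi:E(\fu_0)\xrightarrow{\ \sim\ }E(\fu_1)\otimes\omega .
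\end{equation}
Put $m=\dim\fu_0=\dim\fu_1>0$. In local trivialisations, $\varphi$ takes all its values in $\Omega$.

\subsection{A nilpotent element}
The values of $\varphi$ need not be nilpotent. A degree argument supplies the nilpotent element required by Theorem~\ref{thm:graded}.

\begin{lemm}
The set $\Omega$ contains a nilpotent element.
\end{lemm}

\begin{proof}
For $x\in\fl_1$ put $\Delta(x)=\det(\ad x:\fu_0\to\fu_1)$, computed in fixed bases. This is a homogeneous polynomial of degree $m$. It transforms under $L_0$ by the character $\nu=\det_{\fu_1}\cdot\det_{\fu_0}^{-1}$. By \eqref{eq:iso}, $\Delta(\varphi)$ is a nowhere vanishing section of $E(\nu)\otimes\omega^m$. So $E(\nu)\cong\omega^{-m}$.

Let $p_j$ be the non-constant coefficients of the characteristic polynomial of $\ad x$, viewed as functions of $x\in\fl_1$. They are $L_0$-invariant and homogeneous of degrees $d_j>0$. Their common zeros are the nilpotent elements.

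Suppose that $\Delta$ vanishes on all nilpotent elements. By the Nullstellensatz, $\Delta^k=\sum_jp_jr_j$ for some $k\ge1$. We may take $r_j$ homogeneous of degree $km-d_j$. Since $L_0$ is reductive, we may also take $r_j$ to transform by $\nu^k$. Then $r_j(\varphi)$ is a holomorphic section of
\[
E(\nu)^k\otimes\omega^{km-d_j}\cong\omega^{-d_j},
\]
and so it vanishes. This gives $\Delta(\varphi)=0$, a contradiction.
\end{proof}

\subsection{The Toledo invariant}
Theorem~\ref{thm:graded} now applies, so $\fg_\R$ belongs to \eqref{eq:list}. In particular $G_0$ is connected and preserves $\fp^\pm$.

The subbundle $E(\fu)$ is preserved by the flat connection, so it has degree zero. Combined with \eqref{eq:iso}, this gives
\[
\deg E(\fu_1)=-(g-1)m .
\]
By Theorem~\ref{thm:graded}(3), the map $(\ad\varphi^+)^2:E(\fl^-)\to E(\fl^+)\otimes\omega^2$ is an isomorphism. The bundles $E(\fl^+)$ and $E(\fl^-)$ are dual, so
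\[
\deg E(\fl^+)=-(2g-2)\dim\fl^+ .
\]
Adding these equalities and using parts (1) and (2) of Theorem~\ref{thm:graded}, we find
\[
\deg E(\fp^+)=-(g-1)(m+2\dim\fl^+)=-(g-1)\tr(\ad h|_{\fp^+}).
\]
This is equality in \eqref{eq:MW}. Hence $\rho$ is maximal.\qed

\section{Reductive groups: proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:final}

\subsection{Reduction to adjoint groups}\label{ssec:reduction}
Let $\bG$ be connected reductive, with adjoint group $\bG_{\rm ad}$ and maximal torus quotient $\mathbf T$. The map $\bG\to\bG_{\rm ad}\times\mathbf T$ is a central isogeny. On real points it is a local isomorphism with finite central kernel. Small deformations of a representation therefore lift uniquely, and
\[
\Hom(\Gamma,G)\to\Hom(\Gamma,\bG_{\rm ad}(\R))\times\mathbf T(\R)^{2g}
\]
is a local homeomorphism.

A subgroup of $\bG$ is Zariski dense if and only if its images in $\bG_{\rm ad}$ and $\mathbf T$ are. The torus $\mathbf T$ has only countably many proper algebraic subgroups, so the tuples generating a Zariski dense subgroup are dense in $\mathbf T(\R)^{2g}$. Thus $\rho$ is flexible if and only if its projection to $\bG_{\rm ad}(\R)$ is flexible.

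\subsection{Proof of Theorem~\ref{thm:main}}
We may assume that $\bG=\prod_i\bG_i$, where the $\bG_i$ are adjoint and simple over $\R$. Write $\rho=(\rho_i)$.

Suppose that (2) holds for the factor $\bG_i$. All representations near $\rho_i$ are maximal. By \cite{BIW10}, they take values in conjugates of the proper subgroup $\mathbf L(\R)$. So $\rho$ is not flexible.

Suppose that (2) fails. For each $i$, choose a reductive representation $\rho_i'$ in the closure of the conjugacy class of $\rho_i$. If $\bG_i$ is one of the groups in \eqref{eq:list}, then $\rho'_i$ has the same Toledo invariant as $\rho_i$, so it is not maximal. In every case Theorem~\ref{thm:unbalanced} shows that $\rho'_i$ is balanced.

By Theorem~\ref{thm:balanced}, regular representations are dense in a neighbourhood of $\rho'_i$. This neighbourhood contains a conjugate of $\rho_i$. Hence $\rho_i$ is a limit of regular representations, and so is $\rho$. By Lemma~\ref{lem:regular}(2), $\rho$ is flexible.\qed

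\subsection{Proof of Corollary~\ref{cor:main}}
(1) By \S\ref{ssec:reduction}, we may assume that $\bG$ is adjoint. We have just shown that $\rho$ is a limit of regular representations, at each of which the local dimension is $(2g-1)\dim G$. The irreducible variety $X_c$ containing $\rho$ has this same complex dimension, which gives the upper bound.

(2) If $\rho$ satisfies condition (2) of Theorem~\ref{thm:main}, then it is faithful by \cite{BIW10}. Otherwise its projection to the adjoint group is a limit of regular real points of $X_1$, the variety of representations that lift to $\bG(\C)$.

The variety $X_1$ contains a faithful representation: lift a Fuchsian representation to $\mathrm{SL}_2(\R)$ and compose it with a non-trivial algebraic homomorphism $\mathrm{SL}_2(\C)\to\bG_{\rm ad}(\C)$. So for each $\gamma\neq1$ in $\Gamma$, the representations killing $\gamma$ form a proper closed subvariety of $X_1$. By Lemma~\ref{lem:regular}(1) and Baire's theorem, faithful representations are dense among the regular real points of $X_1$. Those close to the projection of $\rho$ lift to faithful representations close to $\rho$.

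(3) By \cite{BIW10}, a maximal representation is conjugate to one with values in $\mathbf L(\R)$. The algebraic group $\mathbf L$ is connected and reductive. By \eqref{eq:L}, none of its simple factors belongs to \eqref{eq:list}. The claim follows from Theorem~\ref{thm:main} applied to $\mathbf L$.\qed

\end{document}
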